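\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\title[Exact Ramification of Supersingular Torsion]{Exact Ramification of Supersingular Torsion and Isolated Points on Modular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field with supersingular reduction at a prime of ramification index $e$ over $p$. Smith showed that a rational point of order $p^n$ forces $e>\varphi(p^n)$. We determine exactly which $e$ occur: they are the integers with $e\cdot\gcd(e,p^{n-1})\geq p^{2n-1}-p^{2n-3}$, the least being $p^n$. We solve the same problem for non-cyclic torsion, and for points of order $p^n$ on potentially supersingular curves at every prime. For abelian varieties of dimension $g$ with good reduction of $p$-rank zero we prove $e\geq \varphi(p^n)+p^{\max(n-g,0)}$, and we show that equality is attained for all $p$, $n$ and $g$.

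As an application, we rule out isolated points on $X_1(N)$ coming from supersingular curves without a canonical subgroup, under an unramifiedness hypothesis when $N$ is not a prime power.
\end{abstract}

\maketitle

\section{Introduction and Results}\label{results}

This paper lists all the ramification indices at which a supersingular elliptic curve can have a prescribed group of $p$-power torsion points (Theorems \ref{Good} and \ref{Potential}). It also finds the optimal lower bound for abelian varieties of every dimension (Theorem \ref{AV}), and uses ramification to exclude isolated points on $X_1(N)$ (Theorem \ref{Isolated}).

We first fix notation. Throughout, $p$ is any prime, and $m,n$ are integers with $0\le m\le n$ and $n\geq 1$. The letter $e$ denotes the ramification index over $p$ of a prime $\gp$ of a number field $K$. For a positive integer $a$ we put
\[\rho(a)=a\cdot\gcd(a,p^{n-1}).\]

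Suppose $E/K$ has good supersingular reduction at $\gp$. Smith \cite[Theorem 1.1]{Smith} proved that $e>\varphi(p^n)$ if $E(K)$ has a point of order $p^n$, and that $e\geq p^{2n}-p^{2n-2}$ if $E(K)$ contains $E[p^n]$. Section \ref{SecGood} replaces these inequalities by a necessary and sufficient condition.

\begin{theorem}\label{Good}
Let $e$ be a positive integer. There exist a number field $K$, a prime $\gp$ of ramification index $e$ over $p$, and an elliptic curve $E/K$ with good supersingular reduction at $\gp$ and $\ZZ/p^m\ZZ\times\ZZ/p^n\ZZ\subseteq E(K)$ if and only if
\begin{align*}
&\rho(e)\geq p^{2n-1}-p^{2n-3} &&\text{when } m=0,\\
&\varphi(p^m)\mid e\ \text{ and }\ \rho\bigl(e/\varphi(p^m)\bigr)\geq p^{2n-1}+p^{2n-2} &&\text{when } m\geq 1.
\end{align*}
The least such $e$ is $p^n$ when $m=0$, and $p^{m+n}-p^{m+n-2}$ when $m\geq1$.
\end{theorem}

For instance, a point of order $9$ occurs exactly for $e\in\{9,12,15,18,21\}$ and $e\geq 24$. In general, the least tame index is roughly the square of the least index.

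Section \ref{SecPot} removes the assumption of good reduction. Let $w$ be the largest order of the automorphism group of a supersingular curve in characteristic $p$:
\[
\begin{array}{c|ccccc}
p&2&3&5 \bmod 6&7 \bmod 12&1 \bmod 12\\ \hline
w&24&12&6&4&2
\end{array}
\]

\begin{theorem}\label{Potential}
Suppose $m=0$ or $p\geq5$. If potentially supersingular reduction is allowed in Theorem \ref{Good}, then $e$ occurs if and only if
\begin{align*}
&w\rho(e)\geq p^{2n-1}-p^{2n-3},\ \text{ or }\ p=3 \text{ and } e=3^{n-2}, &&\text{when } m=0,\\
&\varphi(p^m)\mid e\ \text{ and }\ w\rho\bigl(e/\varphi(p^m)\bigr)\geq p^{2n-1}+p^{2n-2} &&\text{when } m\geq 1.
\end{align*}
For $m=0$ the least such $e$ is $\lceil 2^{n-3}\rceil$, $\lceil 3^{n-2}\rceil$ or $(p+1)p^{n-1}/w$, according as $p=2$, $p=3$ or $p\geq5$. In particular $\varphi(p^n)\leq 6e$, and the constant $6$ is optimal.
\end{theorem}

Section \ref{SecAV} treats higher dimensions.

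\begin{theorem}\label{AV}
Let $A/K$ be an abelian variety of dimension $g\geq 1$ with good reduction of $p$-rank zero at $\gp$. If $A(K)$ has a point of order $p^n$, then
\[e\geq\varphi(p^n)+p^{\max(n-g,\,0)}.\]
Conversely, every multiple of $p^{\max(n-g,0)}$ greater than $\varphi(p^n)$ is the index $e$ of such an example with supersingular reduction. Hence the bound is sharp for all $p$, $n$ and $g$.
\end{theorem}

So the inequality $e>\varphi(p^n)$ is the exact answer precisely when $g\geq n$. Finally, Section \ref{SecIso} proves the following.

\begin{theorem}\label{Isolated}
Let $E$ be an elliptic curve over a number field $L$, and let $N=p^aM$ with $a\geq0$ and $p\nmid M$. Assume that above each prime $\ell\mid M$ there is an unramified prime of $L$ where $E$ has good supersingular reduction. If $a\geq1$, assume that above $p$ there is a prime where $E$ is potentially supersingular with no canonical subgroup. Then no point of $X_1(N)$ above $j(E)$ is isolated, and in particular none is sporadic.
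\end{theorem}

Smith \cite[Theorem 1.2 and \S6]{Smith} excludes sporadic points in two cases: for prime power level, and for $L=\QQ$ with $6\nmid N$ and good supersingular reduction at all primes dividing $N$.

Three local questions are left open. Theorem \ref{Potential} does not cover non-cyclic groups for $p\le3$. Theorem \ref{AV} does not list all indices when $1<g<n$. The polarizations of its examples need not be principal.

\section{Previous Work and Motivation}

The valuations of torsion points on a supersingular curve are governed by the canonical subgroup of Katz and Lubin \cite{Katz,Lubin}. They were studied by Boxall and Grant \cite{BG} and by Lozano-Robledo \cite{LR13,LR16}, and classified by Smith \cite[\S4]{Smith}. Lemma \ref{Recursion} below is a recursive form of Smith's classification, and the necessity of our condition for cyclic groups and good reduction follows quickly from it. For the converse we intersect curves with the special fibre of a regular model. This is a classical device, and the models are those of Katz and Mazur \cite{KM}.

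One motivation is Lozano-Robledo's conjecture \cite{LR18} that a point of order $p^n$ over a number field of degree $d$ satisfies $\varphi(p^n)\le Cd$. In the potentially supersingular case, \cite{LR13,LR16} give this with $C=24$; see \cite[\S2]{Smith}. Theorem \ref{Potential} gives $C=6$, the best constant that ramification can provide. We say nothing about the other reduction types.

Recent work on supersingular torsion has concentrated on base fields with little ramification; see \cite{Furio,BFL,OY} for elliptic curves and \cite{IMZ} for formal groups of higher dimension. General local bounds for torsion on abelian varieties are given by Clark and Xarles \cite{CX}. We have not found the sharp bound of Theorem \ref{AV} in the literature. Isolated points were introduced in \cite{BELOV}, and \cite{Bourdon} is a recent application of Smith's results to them.

\section{Background on Formal Groups}\label{SecBack}

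Let $k=\overline{\mathbb F}_p$ and $W=W(k)$. By a \emph{local field} we mean a finite extension $K$ of $W[1/p]$, with valuation ring $\Ocal_K$, maximal ideal $\gm$ and uniformizer $\pi$. We normalize $v$ by $v(\pi)=1$, so that $v(p)=e$, and extend it to $\overline K$. \textbf{Warning:} this differs from the normalization in \cite{Smith}.

It suffices to prove Theorems \ref{Good}--\ref{AV} over local fields. An example over a number field gives a local one by completing the maximal unramified extension of $K_\gp$. Conversely, the algebraic closure $K^a$ of $\QQ$ in a local field $K$ is henselian with completion $K$. By Greenberg's theorem \cite{Greenberg}, the $K^a$-points of any $K^a$-variety are dense in its $K$-points. For elliptic curves, apply this to the variety of Weierstrass equations with an embedding of the given finite group. For an abelian scheme with a torsion section, apply it to the generic fibre of a finitely generated subalgebra of $\Ocal_K$ over which they are defined. A close approximation preserves the reduction type and the orders of the points, and it is defined over a number field containing a uniformizer of $K$.

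\subsection{Valuations of Torsion Points}

Let $E/K$ be potentially supersingular, and let $T$ be a parameter on the formal group of a good model over a finite extension. For a point $Z$ of the formal group write $v(Z)=v(T(Z))$. Let $u$ be the coefficient of $T^p$ in $[p](T)$, a lift of the Hasse invariant, and put
\[h=v(u),\qquad \tau=\frac{h}{p^2-p}.\]
The series $[p](T)$ is a series in $T^p$ modulo $p$, and in $T^{p^2}$ modulo $(p,u)$. Hence
\begin{equation}\label{Shape}
[p](T)=pT\,A(T)+uT^pB(T)+T^{p^2}C(T)
\end{equation}
with unit power series $A,B,C$. At a point of valuation $t$, the three terms have valuations $e+t$, $h+pt$ and $p^2t$.

The Newton polygon gives the dichotomy of Katz and Lubin. If $(p^2-1)\tau\geq e$, all points of order $p$ have valuation $e/(p^2-1)\le\tau$. Otherwise there is a \emph{canonical subgroup}: its $p-1$ nonzero points have valuation $(e-h)/(p-1)>\tau$, and the other points of order $p$ have valuation $\tau$. We call a point of order $p$ \emph{canonical} if its valuation exceeds $\tau$.

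\begin{lemma}\label{Recursion}
Let $P$ have order $p^n$. Put $t_j=v(p^jP)$ and $y_j=(p-1)t_j+h$ for $0\le j<n$.
\begin{enumerate}
\item[(a)] If $p^{n-1}P$ is not canonical, then $t_{n-1}=p^{2n-2}t_0$ and $e\geq(p^2-1)p^{2n-2}t_0$.
\item[(b)] Suppose $p^{n-1}P$ is canonical, and let $b=b(P)$ be least with $t_b>\tau$. Then $t_j=p^{2j}t_0$ for $j<b$. Also $t_b\geq p^{2b}t_0$, with equality unless $b\geq 1$ and $t_{b-1}=\tau$. Moreover
\[e=p^{n-1-j}y_j\quad(b\le j\le n-1),\qquad y_j=t_{j+1}-t_j\quad(b\le j\le n-2).\]
If $t_0,h\geq\epsilon>0$, then $y_b\geq(p^2-1)p^{2b-1}\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $t_j$ increase strictly, and $e\geq\min(h+(p-1)t_{n-1},(p^2-1)t_{n-1})$ by the dichotomy. So for $j\le n-2$ the first term of \eqref{Shape} does not have least valuation. Therefore
\begin{equation}\label{Step}
t_{j+1}=p^2t_j\ \text{ if } t_j<\tau,\qquad t_{j+1}\geq p^2t_j\ \text{ if } t_j=\tau,\qquad t_{j+1}=h+pt_j\ \text{ if } t_j>\tau.
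\end{equation}
In the last case $y_{j+1}=py_j$. In (b) we have $y_{n-1}=e$. This proves everything but the final inequality. For $b=0$ we have $y_0\geq p\epsilon$. For $b\geq1$ we have $h\geq(p^2-p)t_{b-1}\geq(p-1)p^{2b-1}\epsilon$ and $t_b\geq p^{2b}\epsilon$.
\end{proof}

The lemma holds for any one-dimensional formal group of height two. Over $k((\pi))$ the first term of \eqref{Shape} vanishes, and \eqref{Step} holds for all nonzero points.

\subsection{Local Fields from Power Series}

Let $f\in W[[X,Y]]$ have $f(0,0)\in pW^\times$ and nonzero reduction $\bar f\in k[[X,Y]]$. For $t,s>0$, let $\nu(t,s)$ be the least value of $\alpha t+\beta s$ over the monomials $X^\alpha Y^\beta$ of $\bar f$. This is a minimum of finitely many linear forms, so it is continuous and homogeneous.

\begin{lemma}\label{Arc}
For positive integers $t,s$ there is $\gamma\in W^\times$ such that $W[[\pi]]/(f(\pi^t,\gamma\pi^s))$ is the valuation ring of a local field with uniformizer $\pi$ and ramification index $\nu(t,s)$.
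\end{lemma}

\begin{proof}
For all but finitely many $\bar\gamma\in k^\times$, the series $\bar f(\pi^t,\bar\gamma\pi^s)$ has order $\nu(t,s)$. By Weierstrass preparation, $f(\pi^t,\gamma\pi^s)$ is then a unit times an Eisenstein polynomial of that degree.
\end{proof}

\section{Ramification for Good Supersingular Reduction}\label{SecGood}

In this section we prove Theorem \ref{Good}.

\subsection{Necessity}

Let $E$ have good supersingular reduction over the local field $K$, and let $P\in E(K)$ have order $p^n$. The valuations of nonzero rational torsion points are positive integers, and $h\geq1$.

Suppose $m=0$. In case (a) of Lemma \ref{Recursion}, $\rho(e)\geq e\geq(p^2-1)p^{2n-2}$. In case (b), $y_b$ is an integer, so $p^{n-1-b}\mid e$ and
\begin{equation}\label{Key}
\rho(e)\geq p^{2(n-1-b)}y_b\geq(p^2-1)p^{2n-3}.
\end{equation}

Now suppose $m\geq1$, so that $E[p^m]\subseteq E(K)$, and put $e'=e/\varphi(p^m)$. If there is no canonical subgroup, then $e=(p^2-1)p^{2n-2}v(P)$. Hence $e'$ is a multiple of $(p+1)p^{n-1}$, which suffices.

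Assume there is a canonical subgroup. Call $R\in E(K)$ \emph{admissible} if it has order $p^r$ with $m\le r\le n$, and
\[p^{r-1}R \text{ is canonical},\qquad \tau\in p^{2(n+m-1-r)}\ZZ,\qquad r=n\ \text{ or }\ b(R)<m.\]
Admissible points exist. Indeed, Lemma \ref{Recursion}(a) applied to a suitable point of order $p^m$ gives $\tau\in p^{2m-2}\ZZ$. So $P$ is admissible if $p^{n-1}P$ is canonical. Otherwise $\tau\in p^{2n-2}\ZZ$, and any point of order $p^m$ with a canonical multiple is admissible.

Choose an admissible $R$ with $b=b(R)$ minimal, and put $t=v(R)$. We claim that $v(p^bR)=p^{2b}t$. If not, then $b\geq1$, $v(p^{b-1}R)=\tau$ and $v(p^bR)>p^2\tau$. Weierstrass preparation gives $v(pZ)=\sum_{S\in E[p]}v(Z-S)$, so $v(p^{b-1}R-S)>\tau$ for some $S\in E[p]$. Let $a=\min(b,m)$, choose $S'\in E[p^a]$ with $p^{a-1}S'=S$, and set
\[R'=p^{b-a}R-S'\in E(K).\]
Then $p^aR'=p^bR\ne0$, so $R'$ has order $p^{r-b+a}$ and has a canonical multiple. Also $b(R')\le a-1$. If $a=b$, then $R'$ is admissible. If $a=m<b$, then $r=n$, and $R'$ is admissible because $\tau=p^{2(b-1)}t$. Either way minimality is contradicted, and the claim follows.

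Write $c=n+m-1-r$ and $\tau=p^{2c}s$, with $s$ a positive integer. Lemma \ref{Recursion}(b) now gives
\[e'=p^{n-1-c}\bigl(p^bt+p^{2c+1-b}s\bigr).\]
If $b\le c$, put $i=c-b$. Then $e'=p^{n-1-i}(t+p^{2i+1}s)$, and $t>p^{2i}s$ because $p^{2b}t>\tau$. If $b>c$, put $i=b-c-1$. Then $e'=p^{n-1-i}(s+p^{2i+1}t)$, and $s\geq p^{2i}t$ because $p^{2b-2}t\le\tau$. In both cases $0\le i\le n-1$, and $e'$ is a multiple of $p^{n-1-i}$ of size at least $(p+1)p^{n-1+i}$. Thus $\rho(e')\geq(p+1)p^{2n-2}$.

\subsection{Sufficiency}\label{SubSuff}

Fix a supersingular curve $\bar E/k$. The Hasse invariant has simple zeros \cite[12.4.3]{KM}, so the universal deformation ring of $\bar E$ is $W[[u]]$, with $u$ the coefficient of $T^p$ in $[p](T)$. Put $\Psi(T)=[p](T)/T$. We attach to $(m,n)$ a ring $\mathcal R=W[[X,Y]]/(f)$, with $f$ as in Lemma \ref{Arc}.

For $m=0$, take $Y=u$ and $f=\Psi([p^{n-1}](X))$. At any point of $\mathcal R$ in characteristic zero, $X$ is the parameter of a point $P$ of order $p^n$.

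For $m\geq1$, let $\mathcal R_1$ be the deformation ring of $\bar E$ with a Drinfeld basis of its $p$-torsion. It is regular of dimension two and flat over $W$, and the parameters $x,y$ of the basis generate its maximal ideal \cite[\S\S5.1--5.4]{KM}. The ring
\[\mathcal R=\mathcal R_1[[X,Y]]\big/\bigl([p^{n-1}](X)-x,\ [p^{m-1}](Y)-y\bigr)\]
is finite free over $\mathcal R_1$, and $X,Y$ generate its maximal ideal. So $\mathcal R$ is regular of dimension two and has the form $W[[X,Y]]/(f)$. Here $f(0,0)\in pW^\times$ since $\mathcal R/(X,Y)=k$, and $\bar f\neq0$ since $p\ne0$ in $\mathcal R$. In characteristic zero, $X$ and $Y$ give independent points $P$ and $Q$ of orders $p^n$ and $p^m$.

By Lemma \ref{Arc}, every value of $\nu$ at a pair of positive integers occurs as a ramification index. We compute enough of these values.

\begin{proposition}\label{Nu}
Let $0\le i\le n-1$.
\begin{enumerate}
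\item[(a)] If $m=0$ and $(p-1)p^{2i-1}t\le s\le(p-1)p^{2i+1}t$, then
\[\nu(t,s)=p^{n-1-i}\bigl((p-1)p^{2i}t+s\bigr).\]
For $i=0$ the lower bound on $s$ is not needed.
\item[(b)] If $m\geq1$ and $p^{2i}t\le s\le p^{2i+2}t$, then
\[\nu(t,s)=\varphi(p^m)\,p^{n-1-i}\bigl(s+p^{2i+1}t\bigr).\]
For $i=n-1$ the upper bound on $s$ is not needed.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity and homogeneity we may assume that $t,s$ are integers, that the inequalities are strict, and that $s/t$ is not a power of $p$. We compute the index $e=\nu(t,s)$ of the field in Lemma \ref{Arc}, over which $v(P)=t$.

In (a) we have $h=s$. So $\tau<p^{2i}t$, and $\tau>p^{2i-2}t$ if $i\geq1$. Lemma \ref{Recursion} gives $b(P)=i$ and $t_i=p^{2i}t$, and the formula follows.

In (b) we have $v(Q)=s$. The points $p^{n-1}P$ and $p^{m-1}Q$ are independent, so they are not both canonical. If neither were, then $p^{2n-2}t=p^{2m-2}s$, which we have excluded. If $p^{n-1}P$ is the canonical one, then $\tau=p^{2m-2}s$, $b=b(P)=m+i$ and
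\[e=p^{n-1-b}(p-1)(p^{2b}t+p\tau).\]
If $p^{m-1}Q$ is the canonical one, then $\tau=p^{2n-2}t$, $b=b(Q)=n-1-i$ and
\[e=p^{m-1-b}(p-1)(p^{2b}s+p\tau).\]
The exceptional case of Lemma \ref{Recursion}(b) does not arise, since $s/t$ is not a power of $p$. Both expressions simplify to the stated formula.
\end{proof}

Let $e$ satisfy the condition of Theorem \ref{Good} with $m=0$, and put $e_i=(p^2-1)p^{n+i-2}$. The condition says that $e\geq e_i$ and $p^{n-1-i}\mid e$ for some $0\le i\le n-1$. Both remain true for the largest $i\le n-1$ with $e\geq e_i$, which we now fix. Put $t=1$ if $i<n-1$, and $t=\lfloor e/e_i\rfloor$ if $i=n-1$. Then $te_i\le e<te_{i+1}$. So the integer $s=e/p^{n-1-i}-(p-1)p^{2i}t$ lies in the range of Proposition \ref{Nu}(a), and $\nu(t,s)=e$.

For $m\geq1$, take the largest $i\le n-1$ with $e'\geq(p+1)p^{n-1+i}$. Again $p^{n-1-i}\mid e'$. The integers $t=1$ and $s=e'/p^{n-1-i}-p^{2i+1}$ lie in the range of Proposition \ref{Nu}(b), and $\nu(t,s)=e$. This proves Theorem \ref{Good}. \qed

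\section{Ramification for Potentially Supersingular Reduction}\label{SecPot}

We now prove Theorem \ref{Potential}. Let $E$ be potentially supersingular over a local field $K$, and let $L/K$ be the minimal extension over which it has good reduction. The group $\operatorname{Gal}(L/K)$ embeds in the automorphism group of the reduction \cite[\S2]{ST}. Hence $[L:K]\le w$, and in Lemma \ref{Recursion} we have
\begin{equation}\label{OneOverW}
t_0\geq 1/w\quad\text{and}\quad h\geq 1/w\qquad\text{for } P\in E(K).
\end{equation}

\subsection{The Primes $p\geq5$}

Here $[L:K]$ is prime to $p$, and $\varphi(p^m)\mid e$ by the Weil pairing. So necessity follows from Theorem \ref{Good} over $L$.

Conversely, if $e$ satisfies the condition, then $we$ satisfies that of Theorem \ref{Good}. Write $we=\nu(t,s)$ as in Section \ref{SubSuff}. Since $p\equiv-1\pmod w$, Proposition \ref{Nu} shows that $s\equiv2t\pmod w$ if $m=0$, and $s\equiv t\pmod w$ if $m\geq1$.

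Choose $\bar E$ with $\Aut(\bar E)=\mu_w$. This group acts on $\mathcal R$, and compatibly on the universal curve with its marked points. As $p\nmid w$, we may choose $T$ with $\zeta^*T=\zeta T$. Then $\zeta^*X=\zeta X$. If $m\geq1$ then $\zeta^*Y=\zeta Y$, and if $m=0$ then $\zeta^*Y=\zeta^{1-p}Y=\zeta^2Y$. So the substitution $X=\pi^t$, $Y=\gamma\pi^s$ intertwines the action of $\zeta^t$ with $\pi\mapsto\zeta\pi$.

Thus $\mu_w$ acts faithfully on the field of Lemma \ref{Arc}, and semilinearly on the curve and its marked points. They descend to the fixed field, which has ramification index $e$.

\subsection{The Primes $2$ and $3$}

From now on $m=0$. Put $\kappa=2$ if $p=2$ and $\kappa=1$ if $p=3$, and let $r=n-\kappa$. The inequality in Theorem \ref{Potential} becomes
\begin{equation}\label{Wild}
\rho(e)\geq(p-1)p^{2r-2}.
\end{equation}
For $n\le\kappa+1$ the theorem asserts that every $e$ occurs, and it is enough to show this for $n=\kappa+1$. So assume $r\geq1$.

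Consider a Weierstrass equation with all $a_i\in\gm$, over a local field or over $k((\pi))$. Let $E^0(K)$ be the group of points with nonsingular reduction. The formal group law converges on all of $\Ocal_K$, and $z=-x/y$ identifies $E^0(K)$ with $\Ocal_K$ under this law. This observation is due to Kosters and Pannekoek \cite[\S3]{KP}; one rescales the equation by a sixth root of $\pi$.

\begin{lemma}\label{Ezero}
If $E$ has potentially good reduction and $\delta=v(\Delta)/12$, then $v(Z)=\delta+v(z(Z))$ for $Z\in E^0(K)$.
\end{lemma}

\begin{proof}
A good model is obtained by $x=\lambda^2x'+\alpha$, $y=\lambda^3y'+\lambda^2\beta x'+\eta$, where $v(\lambda)=\delta>0$ and $\alpha,\beta,\eta$ are integral \cite[VII.1.3]{Silverman}. The substitution $(x,y)\mapsto(x+\alpha,y+\beta x+\eta)$ preserves the reduced equation $y^2=x^3$, so $\alpha,\beta,\eta$ have positive valuation. On $E^0(K)$ we have $v(y)\le v(x)\le0$. Hence $x'/y'=\lambda(x-\alpha)/(y-\beta(x-\alpha)-\eta)$ has valuation $\delta+v(x/y)$.
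\end{proof}

\begin{proof}[Proof of necessity]
By Theorem \ref{Good} we may assume that the reduction is additive. Take a minimal equation with all $a_i\in\gm$. Since $[E(K):E^0(K)]\le4$, we have $p^\kappa P\in E^0(K)$. So $t_j\in\delta+\ZZ$ for $j\geq\kappa$.

Case (a) of Lemma \ref{Recursion} is settled by \eqref{OneOverW}. In case (b), $y_j$ is an integer whenever $\max(b,\kappa)\le j\le n-1$, since it equals $t_{j+1}-t_j$ or $e$. If $b\geq\kappa$, the argument for \eqref{Key} gives $w\rho(e)\geq(p^2-1)p^{2n-3}$. If $b<\kappa$, then $e=p^{r-1}y_\kappa$ is a multiple of $p^{r-1}$. Every such multiple satisfies \eqref{Wild}, except $e=3^{r-1}=3^{n-2}$ when $p=3$.
\end{proof}

\begin{proof}[Proof of sufficiency]
We use the following curves $y^2+a_1xy+a_3y=x^3+a_2x^2$ over $W[[\pi]]$, with $P=(0,0)$. Here $i,l$ are positive integers, $i=l=1$ in family III, and $\gamma\in W$ has $\bar\gamma\neq0,1$.
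\[
\begin{array}{c|c|c|c|c|c|c}
&p&a_1&a_2&a_3&&\delta\\ \hline
\mathrm{I}&2&\gamma\pi^l&\pi^i&\pi^{2i}&l\geq i&2i/3\\
\mathrm{II}&3&\pi^i&(\pi^l-\pi^{2i})/4&a_2&l>2i&3i/4\\
\mathrm{III}&3&0&\pi&\pi&&5/12
\end{array}
\]
We have $b_2=a_1^2+4a_2$, $b_4=a_1a_3$, $b_6=a_3^2$ and $b_8=a_2a_3^2$, while
\[\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6,\qquad c_4=b_2^2-24b_4.\]
Specialize to $k[[\pi]]$, or to a local field with uniformizer $\pi$ and $v(p)\geq i$. In the three families, the unique term of $\Delta$ of least valuation is respectively the third, the second and the first. Its valuation is $12\delta$, and $3v(c_4)>12\delta$. So the $j$-invariant has positive valuation, and the curve is potentially supersingular. In characteristic $p$ the Hasse invariant is $a_1$ or $b_2$ up to sign. It has weight $p-1$, so on a good model its valuation is $h=l-(p-1)\delta$.

Let $R=p^\kappa P$. In family I, with $c=1-\gamma\pi^{l-i}$, the group law gives
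\[R=\bigl((1+\pi^ic)/c^2,\ (1+\pi^ic+\pi^ic^2)/c^3\bigr).\]
In the other two families $R=(1-a_1,\ a_1-a_2-1)$. These coordinates are units of $W[[\pi]]$, and so is $z(R)$. Define
\[f=\Psi\bigl([p^{r-1}](z(R))\bigr)\in W[[\pi]],\]
using the formal group law of the given equation. This converges, and $f\equiv p\pmod\pi$ because the law is additive modulo $\pi$.

By Lemma \ref{Ezero}, the order of $\bar f$ is $v(p^rR)-v(p^{r-1}R)$, computed over $k((\pi))$, where $v(R)=\delta$. Suppose that $0\le b\le r-1$ and
\begin{equation}\label{Range}
(p-1)p^{2b-1}\delta<h<(p-1)p^{2b+1}\delta,
\end{equation}
the first inequality being omitted if $b=0$. Then \eqref{Step} shows that the order of $\bar f$ is
\begin{equation}\label{Order}
e=p^{r-1-b}\bigl((p-1)p^{2b}\delta+h\bigr).
\end{equation}
So $W[[\pi]]/(f)$ is the valuation ring of a local field of index $e$. If $e\geq i$, the curve over it is potentially supersingular. The point $R$ has order $p^r$, and so $P$ has order $p^n$.

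Family I with $i=l=1$ and family III give $e=p^{r-1}$, with $b=0$. Extending the field gives all multiples of $p^{r-1}$.

Now let $e$ satisfy \eqref{Wild} with $p^{r-1}\nmid e$, and put $e_b=(p-1)p^{r+b-1}$. Take the largest $b\le r-1$ with $e\geq e_b$. By \eqref{Wild}, $b\geq1$ and $p^{r-1-b}\mid e$. Put $i=1$ if $b<r-1$, and $i=\lfloor e/e_b\rfloor$ otherwise. Then $ie_b<e<ie_{b+1}$, the first inequality being strict because $p^{r-1}\mid e_b$.

Take $\delta$ from family I or II, so that $(p^2-1)\delta=p(p-1)i$, and define $h$ by \eqref{Order}. The inequalities on $e$ become \eqref{Range}. The number $l=(p-1)\delta+h$ is an integer because $(p^2-1)\delta$ is one, and $l>(p^2-1)\delta\geq2i$. This member of the family realizes $e$, and Theorem \ref{Potential} is proved.
\end{proof}

\begin{example}
Take $p=3$ and $n=2$ in family III. On $y^2+\pi y=x^3+\pi x^2$ we have $3P=(1,-1-\pi)$, and the third division polynomial takes the value $\pi^3+3\pi^2+4\pi+3$ there. This cubic has a root in $3\ZZ_3$. We obtain a potentially supersingular curve over $\QQ_3$ with a point of order $9$, for which $\varphi(9)=6e$.
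\end{example}

\section{Abelian Varieties}\label{SecAV}

\subsection{The Lower Bound}

Let $A$ have dimension $g$ and good reduction of $p$-rank zero over a local field $K$. All its $p$-power torsion lies in its formal group. For a vector $X$, let $X^{(p)}$ be the vector of $p$-th powers of its entries. Since $[p]$ factors through Frobenius modulo $p$, we can write
\[[p](X)=p\,(X+\cdots)+V(X^{(p)}),\qquad V(Y)=HY+\cdots,\]
where the dots are integral terms of degree at least two. The semilinear map $\theta(\bar a)=\bar H\bar a^{(p)}$ on $k^g$ is the $p$-operation on the Lie algebra of the reduction. It is nilpotent because the $p$-rank is zero.

Let $P$ have order $p^n$. Write the coordinate vector of $p^jP$ as $\pi^{t_j}a_j$, with $a_j\in\Ocal_K^g$ nonzero modulo $\pi$. The $t_j$ are strictly increasing positive integers. Put $\epsilon=e-(p-1)t_{n-1}$ and $\eta=p/\pi^e$. Dividing the equation $p^nP=0$ by $\pi^{pt_{n-1}}$ gives
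\begin{equation}\label{Last}
Ha_{n-1}^{(p)}\equiv-\eta\pi^\epsilon a_{n-1}\pmod{\pi^{\min(\epsilon+1,\,2)}}.
\end{equation}
This is impossible for $\epsilon<0$, and for $\epsilon=0$ it contradicts nilpotence. So $\epsilon\geq1$. For $j\le n-2$ we then have $e-(p-1)t_j\geq2$. Hence $d_j=t_{j+1}-pt_j$ is nonnegative, and
\begin{equation}\label{Middle}
Ha_j^{(p)}\equiv\pi^{d_j}a_{j+1}\pmod{\pi^2}.
\end{equation}
By definition,
\begin{equation}\label{Sum}
e=\varphi(p^n)\,t_0+(p-1)\sum_{j=0}^{n-2}p^{n-2-j}d_j+\epsilon.
\end{equation}
This proves the bound when $n\le g$.

Let $n>g$. The bound follows from \eqref{Sum} if $d_j\geq1$ for some $j\le g-2$. It also follows if $d_{g-1}\geq2$, because $2(p-1)\geq p$. So assume that $d_0=\dots=d_{g-2}=0$ and $d_{g-1}\le1$. Then $\theta^{g-1}(\bar a_0)=\bar a_{g-1}\ne0$. Therefore $\ker\theta$ is the line spanned by $\bar a_{g-1}$, and $d_{g-1}=1$.

Let $a$ be any vector with $0\neq\bar a\in\ker\theta$. Then $a\equiv ca_{g-1}\pmod\pi$ for a unit $c$, so $a^{(p)}\equiv c^pa_{g-1}^{(p)}\pmod{\pi^2}$. By \eqref{Middle},
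\begin{equation}\label{Line}
Ha^{(p)}\equiv c^p\pi a_g\pmod{\pi^2}.
\end{equation}
By \eqref{Last} this applies to $a=a_{n-1}$, and comparing the two congruences shows that $\bar a_g\in\ker\theta$. Induction with \eqref{Middle} and \eqref{Line} now gives $\bar a_j\in\ker\theta$ and $d_j=1$ for $g-1\le j\le n-2$. So \eqref{Sum} yields
\[e\geq\varphi(p^n)+(p^{n-g}-1)+1,\]
as required.

\subsection{A Formal Group Attaining the Bound}

For the converse we may assume $g\le n$, since we can multiply by supersingular elliptic curves. Call a $p$-divisible group over $\Ocal_K$ \emph{triangular of length $g$} if it is an iterated extension of $g$ connected $p$-divisible groups of dimension one and height two.

\begin{proposition}\label{Formal}
Let $g\le n$, and let $e>\varphi(p^n)$ be a multiple of $p^{n-g}$. Over some local field of index $e$ there is a triangular group of length $g$ with a rational point of order $p^n$.
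\end{proposition}

\begin{proof}
Let $H$ be a lower triangular $g\times g$ matrix of indeterminates, and let $\sigma$ raise these to the $p$-th power. Define a $g$-tuple of series by
\[\ell(X)=X+p^{-1}H\,\ell^\sigma(X^{(p)})+p^{-1}\ell^{\sigma^2}(X^{(p^2)}).\]
By Hazewinkel's functional equation lemma \cite[\S10]{Haz}, $\ell$ is the logarithm of a formal group law $F_H$ over $\ZZ[H]$. From $\ell([p]X)=p\ell(X)$ we find
\begin{equation}\label{HazP}
[p](X)=pX+(1-p^{p-1})HX^{(p)}+(\text{terms of degree}>p).
\end{equation}
The equations $X_1=\dots=X_{i-1}=0$ define a subgroup whose law depends only on columns $i,\dots,g$ of $H$. The successive quotients are the one-dimensional laws $F_{H_{ii}}$. These have height two when $H_{ii}$ is specialized to $\gm$, since they reduce to the Honda law $F_0$.

Write $e/p^{n-g}=(p-1)t+s$ with $1\le s\le p-1$. Then $t\geq p^{g-1}$. The proof of Proposition \ref{Nu}(a) uses only \eqref{Shape}, so it applies to $F_u$ over $W[[u]]$. Use it with $i=0$ and with $n-g+1$ in place of $n$. We obtain a local field $K$ of index $e$ and an element $H_{gg}\in\gm$ such that $\xi_g=\pi^t$ has order $p^{n-g+1}$ on $F_{H_{gg}}$.

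Put $\xi_i=\pi^{p^{i-1}}$ for $i<g$, and let $\mathbf e_i$ be the standard basis vectors. We choose columns $g-1,\dots,1$ of $H$ in turn so that $[p](\xi_i\mathbf e_i)=\xi_{i+1}\mathbf e_{i+1}$. Let $c\in\Ocal_K^{g-i+1}$ be the unknown part of column $i$. By \eqref{HazP},
\[\xi_i^{-p}\,[p](\xi_i\mathbf e_i)=p\xi_i^{1-p}\mathbf e_i+(1-p^{p-1})c+\xi_i\Theta(c),\]
where $\Theta$ is a tuple of convergent power series over $\Ocal_K$. We have $p\xi_i^{1-p}\in\gm$ because $e>(p-1)p^{g-1}$. By Hensel's lemma the right side is a bijection of $\Ocal_K^{g-i+1}$. So we can make it equal to the integral vector $\xi_i^{-p}\xi_{i+1}\mathbf e_{i+1}$. The $i$-th coordinate then shows that $H_{ii}\in\gm$.

Thus $F_H$ is triangular, and $\xi_1\mathbf e_1$ has order $p^n$.
\end{proof}

\subsection{Algebraization}

The group just constructed need not admit a polarization. The next proposition repairs this and completes the proof of Theorem \ref{AV}.

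\begin{proposition}\label{Algebraize}
Let $G$ be triangular of length $g$ over $\Ocal_K$. For every $n$ there is an abelian scheme $\mathcal A/\Ocal_K$ of dimension $g$ with supersingular special fibre and $\mathcal A[p^n]\cong G[p^n]$.
\end{proposition}

We use the following classification, due to Kisin \cite{Kisin} for odd $p$ and to Kim, Lau and Liu \cite{Kim,Lau,Liu} for all $p$. Let $\gS=W[[z]]$, with Frobenius $\sigma(z)=z^p$, and let $\mathcal E\in\gS$ be the Eisenstein polynomial of $\pi$. A Breuil--Kisin module is a finite free $\gS$-module $\gM$ with a $\sigma$-linear endomorphism whose linearization has cokernel killed by $\mathcal E$. These modules are exactly anti-equivalent to $p$-divisible groups over $\Ocal_K$, compatibly with Cartier duality. The cokernel is a free $\Ocal_K$-module of rank $\dim G$, and $\gM/p^n\gM$ determines $G[p^n]$.

\begin{proof}
The module $\gM$ of $G$ has a filtration with $g$ graded pieces of rank two. Choose a basis $x_1,y_1,\dots,x_g,y_g$ adapted to the filtration, such that $\mathcal Ex_i,y_i$ $(1\le i\le g)$ span the image of the linearized Frobenius. Frobenius then has matrix $\Lambda U$, where
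\[\Lambda=\diag(\mathcal E,1,\dots,\mathcal E,1)\]
and $U\in\operatorname{GL}_{2g}(\gS)$ is upper triangular in $2\times2$ blocks. Every unit of $\gS$ has the form $\sigma(c)/c$. So after rescaling the $x_i$, the block diagonal part $U_0$ of $U$ has blocks in $\operatorname{SL}_2(\gS)$.

Let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $U_0$ is symplectic for $J$, and $\Lambda^TJ\Lambda=\mathcal EJ$. With matrix units $I_{ab}$, write $U$ as a finite ordered product
\[U=U_0\prod(1+cI_{ab}).\]
In each factor $c\in\gS$, and the block containing $b$ comes $d\geq1$ places after the block containing $a$. Let $a'$ denote the other index in the block of $a$. For a suitable sign, $1+c(I_{ab}\pm I_{b'a'})$ is symplectic for all $c$. Put $D=\diag(p^n,p^n,p^{2n},p^{2n},\dots,p^{gn},p^{gn})$, and define
\begin{align*}
U''&=U_0\prod\bigl(1+p^{nd}c\,(I_{ab}\pm I_{b'a'})\bigr),\\
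U'&=DU''D^{-1}=U_0\prod\bigl(1+cI_{ab}\pm p^{2nd}cI_{b'a'}\bigr).
\end{align*}
Both lie in $\operatorname{GL}_{2g}(\gS)$. Let $G'$ and $G''$ be the $p$-divisible groups with matrices $\Lambda U'$ and $\Lambda U''$. Since $U'\equiv U\pmod{p^n}$, we have $G'[p^n]\cong G[p^n]$. Since $D$ commutes with $\Lambda$ and is fixed by $\sigma$, the groups $G'$ and $G''$ are isogenous.

The matrix $U''$ is symplectic, so $(\Lambda U'')^TJ(\Lambda U'')=\mathcal EJ$. Thus the alternating form $J$ defines a principal quasi-polarization of $G''$. Also $U''\equiv U_0\pmod p$, so $G''[p]$ is the product of the $p$-torsion of the graded pieces of $G$. The special fibre of $G''$ therefore has $a$-number $g$; that is, it is superspecial.

A superspecial $p$-divisible group over $k$ has only one principal quasi-polarization up to isomorphism \cite[Proposition 6.1]{LO}. So the special fibre of $G''$ is that of $\bar E^g$ with its product polarization. By the Serre--Tate theorem and Grothendieck's algebraization theorem, $G''$ is the $p$-divisible group of a principally polarized abelian scheme lifting $\bar E^g$. Let $\mathcal A$ be its quotient by the kernel of an isogeny $G''\to G'$.
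\end{proof}

\section{An Application to Isolated Points on Modular Curves}\label{SecIso}

A closed point of a curve over $\QQ$ whose degree exceeds the genus moves in a pencil, by Riemann--Roch. Such a point is not \emph{isolated} in the sense of \cite{BELOV}, and every sporadic point is isolated. Put $J_2(N)=N^2\prod_{\ell\mid N}(1-\ell^{-2})$, the number of points of order $N$ on an elliptic curve. For $N\geq5$ the curve $X_1(N)$ has $c\geq4$ cusps and genus
\[1+\frac{J_2(N)}{24}-\frac c2<\frac{J_2(N)}{24}.\]
For $N\le4$ it has genus zero. We follow Smith in bounding degrees by ramification, but compare the result with the genus instead of the gonality.

\begin{proof}[Proof of Theorem \ref{Isolated}]
It suffices to show that every point $x=[E,P]$ of $X_1(N)$ has degree at least $J_2(N)/24$. Write $P=P'+P''$, with $P'$ of order $p^a$ and $P''$ of order $M$. Let $x'=[E,P']\in X_1(p^a)$. We first claim that
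\begin{equation}\label{Degree}
\frac{\deg x'}{|\Aut(E,P')|}\geq\frac{J_2(p^a)}{24}.
\end{equation}
For $p^a=1,2,3$ the automorphism group has order at most $6,4,3$, while $J_2(p^a)=1,3,8$, so the claim is clear. For $p^a\geq4$ the group is trivial, and $(E,P')$ has a model over $\QQ(x')$. At some prime of this field above $p$, the model is potentially supersingular with no canonical subgroup. Lemma \ref{Recursion}(a) and \eqref{OneOverW} give $\deg x'\geq e\geq J_2(p^a)/24$.

Now let $\ell^r$ exactly divide $M$, and consider an inertia group at the given prime of $L$ above $\ell$. There $h\geq1=e$, so there is no canonical subgroup, and the points of order $\ell^r$ have valuation $1/J_2(\ell^r)$. Inertia therefore permutes them transitively. By good reduction, it fixes all torsion of order prime to $\ell$.

These inertia groups generate a subgroup of $\operatorname{Gal}(\overline\QQ/L)$ that fixes $P'$ and is transitive on the $J_2(M)$ points of order $M$. Hence $x$ has at least $J_2(M)/|\Aut(E,P')|$ conjugates over $\QQ(x')$. Together with \eqref{Degree}, this gives $\deg x\geq J_2(N)/24$.
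\end{proof}

\end{document}
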